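\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Targeting without a model: the control threshold in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe an algorithm that steers an unknown $m$-dimensional map from any
initial state to any prescribed point, up to the level of the noise. It works
when the Lipschitz constant $L$ of the map satisfies
$L^m<\kappa_0\sqrt{m\log m}$. We also prove that every feedback law fails for
some map once $L^m\ge\kappa_1\sqrt{m\log m}$. Here $\kappa_0,\kappa_1$ are
absolute constants and $m$ is large. The critical Lipschitz constant is therefore
$1+(\log m+\log\log m+O(1))/(2m)$. The best earlier bounds gave the term
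$\log m$ and left even the sign of the next term open.

PACS number(s): 05.45.-a, 05.45.Gg
\end{abstract}

\section{Introduction}

Ott, Grebogi and Yorke \cite{OGY} showed that feedback can hold a chaotic system
near one of its periodic orbits. Nathan \cite{Nathan} proposed a rule for holding
it at an arbitrary point $T$, and studied its local stability for the logistic
and H\'enon maps. Target-oriented control \cite{DBH,BF}, which replaces the state
by a mixture of the state and the target, gives global results when the control
is strong enough for the given map. Nathan names as a drawback of his rule that
the equations of the system must be known.

This leads to the question studied here: how strongly may an $m$-dimensional map
expand, if any point is to be targeted from any initial state without knowing the
map? We consider
\begin{equation}\label{sys}
x_{t+1}=f(x_t)+u_t+w_t,\qquad x_t\in\mathbb R^m,\quad |w_t|\le W,
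\end{equation}
where $w_t$ is noise and the control $u_t$ is a function of $x_0,\dots,x_t$. We
assume only that, in the Euclidean norm and for some finite $b_f$,
\begin{equation}\label{lip}
|f(x)-f(x')|\le L|x-x'|+b_f\qquad\text{for all }x,x'.
\end{equation}
The controller does not know $f$, $b_f$ or $W$. A feedback law \emph{confines}
at slope $L$ if it keeps the orbit bounded for all such $f$, all bounded noise
and all $x_0$. Let $\Gamma_m$ be the supremum of the slopes at which some law
confines.

Xie and Guo \cite{XG} proved that $\Gamma_1=\frac32+\sqrt2$, and Guo \cite{Guo}
raised the problem in higher dimension. The closest work is that of Liu
\cite{Liu}. He shows that $1<\Gamma_m\le\Gamma_1$, that confinement is possible
exactly below $\Gamma_m$, and that for $m\ge2$
\begin{equation}\label{liu}
-3\log\log m-32\le m(\Gamma_m-1)-\tfrac12\log m\le\tfrac32\log\log m+19 .
\end{equation}
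We improve both sides of (\ref{liu}) until they agree up to a constant.

\begin{theorem}\label{main}
There are absolute constants $\kappa_0,\kappa_1,m_0>0$ such that the following
hold for $m\ge m_0$.

(a) If $L^m<\kappa_0\sqrt{m\log m}$, the algorithm of Section 2 confines at
slope $L$. For every target $T$, every $x_0$ and every continuous $f$
satisfying (\ref{lip}), it gives $\limsup_t|x_t-T|\le2W$.

(b) If $L^m\ge\kappa_1\sqrt{m\log m}$, then for every feedback law and every
$x_0$ there is an $L$-Lipschitz map for which $|x_t|\to\infty$ without noise.

Consequently
\[
m(\Gamma_m-1)=\tfrac12\log m+\tfrac12\log\log m+O(1).
\]
\end{theorem}

The last formula follows from (a) and (b), because
$\Gamma_m-1=\log\Gamma_m+O(m^{-2}\log^2m)$. The proofs do not use (\ref{liu}).
We have not compared them with the appendix of \cite{Liu} in which (\ref{liu}) is
proved, and some devices may be common to both.

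Section 2 sets out the algorithm, and Section 3 proves its stability in the
presence of noise. Section 4 proves that no algorithm does substantially better.
Section 5 returns to the logistic and H\'enon maps, and Section 6 concludes.

Throughout, $\ell=\log m$ and $n=\lceil m/\ell\rceil$. The letters $c,C$ denote
positive absolute constants that do not depend on $\kappa_0,\kappa_1$ and may
change from line to line. The dimension is taken large after $\kappa_0,\kappa_1$
are fixed. We write $z_\pm=\max(\pm z,0)$.

\section{The Algorithm}

The algorithm has a holding rule and a confining rule. The first is the
nearest-neighbour switching rule of Xie and Guo \cite{XG}. It uses the
\emph{responses} $y_t=x_{t+1}-u_t=f(x_t)+w_t$, which are known one step later.

\medskip\noindent\emph{Holding rule.}
Let $x_j$, $j<t$, be an earlier state nearest to $x_t$. If $|x_t-x_j|\le1$,
apply $u_t=T-y_j$. Otherwise apply a confining law, started afresh after each
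holding step.

\begin{proposition}\label{hold}
If the law used confines at slope $L$, so does the combined rule. For continuous
$f$ the combined rule gives $\limsup_t|x_t-T|\le2W$.
\end{proposition}

\begin{proof}
A holding step gives
\begin{equation}\label{held}
x_{t+1}-T=f(x_t)-f(x_j)+w_t-w_j ,
\end{equation}
so it lands in the ball of radius $L+b_f+2W$ about $T$. Every run of non-holding
steps except the first starts in this ball, at distance more than $1$ from all
earlier states. Hence there are finitely many runs. Each is finite, since an
infinite run would be bounded and $1$-separated. So all late steps are holding
steps, and the orbit is bounded.

In a bounded sequence, the distance from a term to the nearest earlier term tends
to zero. Now use (\ref{held}) and uniform continuity on bounded sets.
\end{proof}

The confining rule is the new part. Its parameters are
\[
\Lambda=(\kappa_0\sqrt{m\ell})^{1/m},\quad \eta=\log\Lambda,\quad
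N=m+2n,\quad Z=N\lceil\ell\rceil,\quad \psi=\ell^4/m ,
\]
with $\kappa_0\le1$. For large $m$ we have $\ell/(2m)\le\eta\le\ell/m$ and
$\eta n\le1$.

The rule keeps a list $X_0,\dots,X_s$ of past states. Put $r_j=|X_j|$ and
$e_j=X_j/r_j$. For lags $1\le i\le\min(s,N)$ define correlations and weights
\begin{equation}\label{weights}
c_s(i)=\ip{e_s}{e_{s-i}},\qquad
\psi_s(i)=\min\Big\{\psi,\ \frac{\sqrt\eta}{32}\,e^{-\eta(N-i)/4}\,
\frac{r_{s-i}}{r_s}\Big\}.
\end{equation}
Set both equal to zero for $s<i\le N$. These are vectors in $\mathbb R^N$. We
multiply them entrywise and denote their Euclidean norm by $\|\cdot\|$. Put
$A_s=\psi_s(c_s)_+$ and $B_s=\psi_s(c_s)_-$. Write $\hat A=A/\|A\|$, with
$\hat0=0$, and define
\begin{equation}\label{bet}
p_s=\sum_{i=1}^{\min(s,N)}\psi_s(i)\big(2\hat A_s(i)-\hat B_s(i)\big)e_{s+1-i}.
\end{equation}
This is a small prediction of the next direction, based on the guess that the
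present correlations will persist.

\medskip\noindent\emph{Confining rule.}
Let $x$ be the current state. If the list has $Z+1$ entries, it is \emph{full};
empty it. Then proceed as follows.
\begin{enumerate}
\item If the list is empty, apply $u=0$, and put $X_0=x$ unless $x=0$.
\item Otherwise let $R$ be the largest radius in the list. If $|x|<R/2$, delete
all entries after the last one of radius $R$, and apply $u=0$.
\item If $|x|\ge R/2$, append $x$ as the new entry $X_s$, and apply
$u=-\Lambda r_sp_s$.
\end{enumerate}

\begin{proposition}\label{conf}
If $\kappa_0$ is small enough and $m$ is large, this rule confines at every slope
$L<\Lambda$.
\end{proposition}

Propositions \ref{hold} and \ref{conf} together give Theorem \ref{main}(a).

\section{Stability of the Algorithm}

In this section we prove Proposition \ref{conf}. Any $N$ directions in
$\mathbb R^m$ must be correlated, and the prediction (\ref{bet}) turns
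correlation into slower growth. Slower growth raises the weights
(\ref{weights}), which slows the growth further. We show that this process runs
away before a list can fill.

Put $\gamma=m^{-3/5}$. Since $L<\Lambda$, there is a constant $C_f$, depending on
the system and the noise bound, such that any responses $y,y'$ at states $x,x'$
satisfy
\begin{equation}\label{resp}
|y|\le L|x|+C_f,\qquad |y-y'|^2\le\Lambda^2|x-x'|^2+C_f .
\end{equation}
Choose $R_0$ so that $Lr+C_f\le\Lambda r$ and $C_f\le2\gamma r^2$ for all
$r\ge R_0/2$.

It suffices to show that a list with $r_0\ge R_0$ never becomes full. Indeed,
$|p_s|\le3\psi\sqrt N$ and a list has at most $Z+1$ entries. So all states that
occur while a list is in use are bounded by an increasing function of its $r_0$.
If some list never fills, the orbit is therefore bounded. If all lists fill, they
all have $r_0<R_0$, and the orbit is again bounded.

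Suppose then that $X_0,\dots,X_Z$ is a full list with $r_0\ge R_0$. By
construction
\begin{equation}\label{mono}
r_j\le2r_s\qquad(j\le s).
\end{equation}
Define the \emph{loss} $\lambda_s=\log(\Lambda r_s/r_{s+1})$. Steps of the list
are of two kinds.

A step $s$ is \emph{direct} if $X_{s+1}$ followed $X_s$ immediately in time. Let
$v_s$ be the response at $X_s$ divided by $\Lambda r_s$, and put
$\delta_s=1-|v_s|\in[0,1]$. Then
\begin{equation}\label{direct}
X_{s+1}=\Lambda r_s(v_s-p_s).
\end{equation}
Otherwise the step is a \emph{jump}. In that case $X_{s+1}$ followed an
uncontrolled state of radius less than $r_s/2$, so
$r_s/2\le r_{s+1}\le\Lambda r_s/2$. For a jump put $\delta_s=1/2$.

Finally put $\delta_{-1}=1$ and
\[
E_s^2=\sum_{i=1}^{\min(s+1,N)}\delta_{s-i}\big(|c_s(i)|+|c_{s+1}(i)|\big).
\]

\begin{lemma}\label{one}
If $s<Z$ and $|p_j|\le\gamma$ for all $j\le s$, then
\[
\lambda_s\ge\tfrac12\delta_s+2\|A_s\|-\|A_{s+1}\|+2\|B_{s+1}\|-\|B_s\|
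-C\psi(\gamma\sqrt N+E_s).
\]
\end{lemma}

\begin{proof}
We first note that for $j\le s$
\begin{equation}\label{loss}
\lambda_j\ge\delta_j+\ip{p_j}{e_{j+1}},\qquad
|\lambda_j|\le C(\delta_j+\gamma).
\end{equation}
For a direct step, (\ref{direct}) gives
$e^{-\lambda_j}=\ip{v_j-p_j}{e_{j+1}}\le1-\delta_j-\ip{p_j}{e_{j+1}}$, which
implies the first inequality. The second follows from
$|e^{-\lambda_j}-1|\le\delta_j+\gamma$ and (\ref{mono}). For a jump, both follow
from $\log2\le\lambda_j\le\log(2\Lambda)$.

Next we show that correlations cannot fall quickly. For $1\le i\le\min(s,N)$ and
$j=s-i$,
\begin{equation}\label{inherit}
c_s(i)-c_{s+1}(i)\le\frac{r_s}{r_j}\delta_s+4\delta_s+4\delta_j+5\gamma .
\end{equation}
If $s$ or $j$ is a jump, the right side is at least $2$. If both are direct,
expand the squares in (\ref{resp}) and use $1-|v_s|^2\le2\delta_s$, and likewise
for $j$. This gives
\[
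\ip{v_s}{v_j}\ge\ip{e_s}{e_j}-\frac{r_s}{r_j}\delta_s-\frac{r_j}{r_s}\delta_j
-\gamma .
\]
By (\ref{direct}), $|e_{s+1}-v_s|\le\delta_s+2\gamma$, and likewise for $j$.
Together with (\ref{mono}), this proves (\ref{inherit}).

Put $S=\psi_s(c_s-c_{s+1})_+$. The left side of (\ref{inherit}) is also at most
$|c_s(i)|+|c_{s+1}(i)|$. So the term $4\delta_j$ may be replaced by its minimum
with this quantity, and the vector of these minima has norm at most $2E_s$. By
(\ref{weights}),
\[
\sum_{i\le\min(s,N)}\Big(\psi_s(i)\frac{r_s}{r_{s-i}}\Big)^2
\le\frac{\eta}{32^2(1-e^{-\eta/2})}\le\frac1{16^2}.
\]
Hence
\begin{equation}\label{slack}
\|S\|\le\delta_s/16+C\psi\big((\delta_s+\gamma)\sqrt N+E_s\big).
\end{equation}

Now let $A'=\psi_s(c_{s+1})_+$ and $B'=\psi_s(c_{s+1})_-$. Then
\[
\ip{p_s}{e_{s+1}}=\ip{2\hat A_s-\hat B_s}{A'-B'}.
\]
Entrywise we have $A'-B'\ge A_s-B_s-S$, and $A_s,B_s$ have disjoint supports. So
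$\ip{\hat A_s}{A'-B'}\ge\|A_s\|-\|S\|$.

Let $B''$ be the entrywise minimum of $B_s$ and $B'$. Then $0\le B'-B''\le S$. If
$B_s\ne0$,
\[
\ip{\hat B_s}{B'}\ge\frac{\|B''\|^2}{\|B_s\|}\ge2\|B''\|-\|B_s\|
\ge2\|B'\|-2\|S\|-\|B_s\| .
\]
The resulting bound also holds if $B_s=0$. Since
$\ip{\hat B_s}{A'}\le\|A'\|$, we obtain
\begin{equation}\label{pay}
\ip{p_s}{e_{s+1}}\ge2\|A_s\|-\|A'\|+2\|B'\|-\|B_s\|-4\|S\| .
\end{equation}

It remains to update the weights. The weight (\ref{weights}) is a
$\psi$-Lipschitz function of $\log(r_{s-i}/r_s)$, and this logarithm changes by
$\lambda_s-\lambda_{s-i}$ in one step. By (\ref{loss}),
\[
|\psi_{s+1}(i)-\psi_s(i)|\le C\psi(\delta_s+\delta_{s-i}+\gamma).
\]
This also holds for $i=s+1$, because $\delta_{-1}=1$. Therefore
$\|A'-A_{s+1}\|$ and $\|B'-B_{s+1}\|$ are at most
$C\psi((\delta_s+\gamma)\sqrt N+E_s)$. Combine this with (\ref{loss}),
(\ref{slack}) and (\ref{pay}), and use $\psi\sqrt N\to0$.
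\end{proof}

Define the \emph{gain} $G_s=\|\psi_sc_s\|$. It is at most $\|A_s\|+\|B_s\|$.

\begin{lemma}\label{sum}
For $0\le a\le b\le Z$,
\begin{equation}\label{cum}
\sum_{a\le s<b}\lambda_s\ge\sum_{a\le s<b}\big(\tfrac12\delta_s+G_s\big)-1 .
\end{equation}
\end{lemma}

\begin{proof}
The case $b=0$ is trivial. Assume (\ref{cum}) for all $b\le t$, where $t<Z$. By
(\ref{mono}), $\sum_{s<t}\lambda_s\le Z\eta+\log2\le C\ell^2$. Hence
\begin{equation}\label{budget}
\sum_{s<t}(\delta_s+G_s)\le C\ell^2 .
\end{equation}
Put $\psi_0=\sqrt\eta\,\Lambda^{-N}/(32e)$, so that $\psi_0\ge c/(\kappa_0m)$.
We have
$r_{s-i}/r_s=\Lambda^{-i}\exp(\lambda_{s-i}+\dots+\lambda_{s-1})$. So for
$s\le t$ and $i\le\min(s,N)$, the hypothesis gives
\begin{equation}\label{floor}
\psi_s(i)\ge\min\Big\{\psi,\ \psi_0\exp\Big(\tfrac34\eta(N-i)
+\sum_{s-i\le j<s}G_j\Big)\Big\}\ge\frac cm .
\end{equation}
Thus $\sum_{s<t}\|c_s\|\le Cm\ell^2$. Every $\|c_s\|$ is at most $\sqrt N$, so
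\[
\sum_{s\le t+1}\|c_s\|^2\le Cm^{3/2}\ell^2 .
\]
The Gram matrix of at most $N+1$ consecutive vectors among $e_0,\dots,e_{t+1}$
therefore has operator norm at most $\Theta=Cm^{3/4}\ell$. This has two
consequences.

First, $|p_s|\le3\psi\sqrt\Theta\le\gamma$ for $s\le t$, so Lemma \ref{one}
applies to these steps.

Second, for fixed $j$, the sum of $|\ip{e_s}{e_j}|$ over
$j<s\le\min(j+N,t+1)$ is at most $\sqrt{N\Theta}$. With (\ref{budget}), this gives
$\sum_{s\le t}E_s^2\le C\ell^2\sqrt{N\Theta}$. By Cauchy--Schwarz,
$\sum_{s\le t}E_s\le Cm^{15/16}\ell^2$. Hence
\[
\psi\sum_{s\le t}(\gamma\sqrt N+E_s)
\le C\big(\ell^5m^{-1/10}+\ell^6m^{-1/16}\big)\to0 .
\]
Sum Lemma \ref{one} over $a\le s\le t$. The norms telescope to
$\sum(\|A_s\|+\|B_s\|)$, up to end terms of size at most
$C\psi\sqrt N\to0$. This proves (\ref{cum}) for $b=t+1$.
\end{proof}

In particular, (\ref{budget}) and (\ref{floor}) hold with $t=Z$.

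We now use the dimension, through a variant of Welch's rank argument
\cite{Welch}. Write the Gram matrix of a window $e_a,\dots,e_{a+N}$ as
$I+D+D^{\top}$, where $D$ is strictly lower triangular with rows $D_s$. The
orthogonal projector $P$ onto its kernel has trace at least $2n$, and
$\operatorname{tr}P=-2\operatorname{tr}(PD)$. The columns of $P$ have norm at
most $1$. Therefore
\begin{equation}\label{rank}
\sum_{s=a}^{a+N}\|D_s\|\ge n .
\end{equation}

Divide the list into blocks $[qQ,(q+1)Q)$ of length $Q=\lfloor N/4\rfloor$. Let
$H_q$ be the sum of the gains in block $q$. Fix $q\ge2$ with $(q+4)Q\le Z$, and
consider the $Q$ windows whose first index $a$ lies in block $q-2$. They are
contained in blocks $q-2,\dots,q+3$.

Take two indices $s-i<s$ in such a window. If $i\ge N-Q$, then $[s-i,s)$
contains block $q$. If $i<N-Q$, then (\ref{floor}) gives $\psi_s(i)=\psi$, because
$\psi_0e^{3\eta Q/4}\ge cm^{-29/32}>\psi$. Since $i\le s-a$, in both cases
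(\ref{floor}) yields
\[
\frac1{\psi_s(i)}\le\frac1\psi+\frac{e^{-H_q}}{\psi_0}\,e^{-3\eta(N-s+a)/4}.
\]
So $\|D_s\|$ is at most $G_s$ times the right side. Summing (\ref{rank}) over the
$Q$ windows, we find
\[
Qn\le\Big(\frac Q\psi+\frac{Cne^{-H_q}}{\psi_0}\Big)\sum_{q'=q-2}^{q+3}H_{q'} .
\]
Since $n\psi\ge\ell^3$ and $Q\psi_0\ge c/\kappa_0$, it follows that
\[
\sum_{q'=q-2}^{q+3}H_{q'}\ge c\min\{\ell^3,\ e^{H_q}/\kappa_0\}.
\]
By (\ref{budget}), the minimum cannot be $\ell^3$ when $m$ is large. So if
$\kappa_0$ is a small enough absolute constant, some block $q'$ with
$|q'-q|\le3$ satisfies
\[
H_{q'}\ge2e^{H_q}\ge2H_q+2 .
\]
There are at least $4\ell$ blocks. We can therefore start at the middle block and
repeat this move $\lceil5\log\ell\rceil$ times. We reach a block with
$H_q\ge\ell^3$, which contradicts (\ref{budget}). Proposition \ref{conf} is
proved. \qed

\section{The Limit of Any Algorithm}

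We now prove Theorem \ref{main}(b), by building the map along the orbit while the
given feedback law runs. Impossibility proofs of this type go back to \cite{XG}.
As in \cite{Liu}, we use Kirszbraun's theorem \cite{Kirs}: an $L$-Lipschitz map
from a subset of $\mathbb R^m$ to $\mathbb R^m$ has an $L$-Lipschitz extension to
all of $\mathbb R^m$. We also use Pr\'ekopa's theorem \cite{Prek}: marginals of
log-concave functions are log-concave.

The main step is to find a direction in which the past orbit is thin. For a curve
of given length, Nazarov does this by estimating the Gaussian measure of an
intersection of slabs (see \cite{GW}). The next lemma adapts that idea to points
that may branch off anywhere in the convex hull of their predecessors.

\begin{lemma}\label{slab}
Let $g$ be a standard Gaussian vector in $\mathbb R^n$, $n\ge2$, and let
$\mathcal B$ be a closed symmetric convex set of positive measure. Suppose that
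$|\ip gp|\le1$ and $|\ip g{b'}|\le\beta$ for $g\in\mathcal B$. Then, for every
$b''$,
\[
\mathbb P\big(g\in\mathcal B,\ |\ip g{p+b'+b''}|\le1\big)
\ge e^{-18(\beta+|b''|)}\,\mathbb P(g\in\mathcal B).
\]
\end{lemma}

\begin{proof}
Condition $g$ on any symmetric convex set of positive measure. Let $\xi,\zeta$ be
linear forms in $g$, with $|\xi|\le1$ on that set. We claim that
\begin{equation}\label{edge}
\mathbb P(|\xi+\zeta|>1)\le18\,\mathbb E|\zeta| .
\end{equation}
If $\xi=0$, this follows from Markov's inequality. Otherwise let $F(s,x)$ be the
density in $s$ of the event $\{\xi\in ds,\ \zeta\ge x\}$. It is log-concave in
$(s,x)$ by Pr\'ekopa's theorem. The density of $\xi$ is largest at $0$, so
symmetry gives $F(s,x)\le2F(0,0)$. For $x\ge0$ and $\frac12\le\tau\le1$ it follows
that
\[
F(\tau s,x/2)\ge F(\tau s,\tau x)\ge F(s,x)^\tau F(0,0)^{1-\tau}\ge F(s,x)/2 .
\]
For $s\ge\frac12$, integrate in the first variable over $[s/2,s]$. This gives
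$F(s,x)\le8\,\mathbb P(\zeta\ge x/2)$. Therefore
\[
\mathbb P(\xi+\zeta>1)\le\mathbb P(\zeta>\tfrac12)+\int_{1/2}^1F(s,1-s)\,ds
\le\mathbb E|\zeta|+8\,\mathbb E|\zeta| ,
\]
and (\ref{edge}) follows by symmetry.

Under the same conditioning, the density of $\ip g{b''}$ is its Gaussian density
times an even log-concave function. That function is nonincreasing in the absolute
value of its argument. Hence $\mathbb E|\ip g{b''}|\le|b''|$.

Now intersect $\mathcal B$ successively with the slabs
$|\ip g{p+(i/k)(b'+b'')}|\le1$, for $i=1,\dots,k$. By (\ref{edge}), each keeps a
fraction at least $1-18(\beta+|b''|)/k$ of the measure. Let $k\to\infty$.
\end{proof}

It is enough to treat $L^m=\kappa_1\sqrt{m\ell}$. In this section
$\eta=\log L$. For large $m$ we again have $\ell/(2m)\le\eta\le\ell/m$ and
$\eta n\le1$.

\medskip\noindent\emph{The construction.}
We choose the values $y_t=f(x_t)$ one at a time, each after seeing $u_t$. Choose
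$y_0$ so that $x_1\ne x_0$. Translate the states and the responses, absorbing the
shifts into the controls, so that $x_0=y_0=0$. Put
\[
K_t=\operatorname{conv}\{x_0,\dots,x_t\},\qquad
Y_t=\operatorname{conv}\{y_0,\dots,y_t\},\qquad h_1=|x_1| .
\]
Suppose that at time $t\ge1$ the values chosen so far are $L$-Lipschitz, and that
$\operatorname{dist}(x_t,K_{t-1})\ge h_t>0$. Define
\begin{equation}\label{phi}
\varphi_t=\max_{|v|=1}\Big(\ip v{u_t}-\max_{z\in K_t-Y_{t-1}}\ip vz\Big),
\qquad h_{t+1}=Lh_t+\varphi_t ,
\end{equation}
and let $v$ attain the maximum.

Let $x^*$ be the point of $K_{t-1}$ nearest to $x_t$. Kirszbraun's theorem gives a
point $z_t$ with $|z_t-y_s|\le L|x^*-x_s|$ for all $s<t$. Projecting onto
$Y_{t-1}$ does not increase these distances, so we may take $z_t\in Y_{t-1}$. Put
\[
\omega=\max_{s<t}\ip v{z_t-y_s}\ge0,\qquad \rho=(Lh_t-\omega)_+,\qquad
y_t=z_t+\rho v .
\]
Then for $s<t$,
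\[
|y_t-y_s|^2\le L^2|x^*-x_s|^2+\rho^2+2\rho\omega
\le L^2\big(|x^*-x_s|^2+h_t^2\big)\le L^2|x_t-x_s|^2 .
\]
The last step uses $\ip{x_t-x^*}{x_s-x^*}\le0$. Moreover,
$\ip v{y_t}\ge\min_{y\in Y_{t-1}}\ip vy+Lh_t$. Since $x_{t+1}=y_t+u_t$, this gives
\[
\operatorname{dist}(x_{t+1},K_t)\ge\ip v{x_{t+1}}-\max_{x\in K_t}\ip vx
\ge h_{t+1}.
\]
So the construction continues as long as $h_t>0$. We shall show that $h_t$
increases to infinity. Then $|x_t|\to\infty$, and Kirszbraun's theorem extends the
chosen values to the required map.

The distance from $u_s$ to $K_s-Y_{s-1}$ equals $(\varphi_s)_+$. Thus for $s\ge1$
we can write
\begin{equation}\label{incr}
x_{s+1}=x_s'+y_s-\sum_{j<s}\pi_{sj}y_j+d_s,\qquad
x_s'\in K_s,\quad |d_s|=(\varphi_s)_+ ,
\end{equation}
where the $\pi_{sj}$ are nonnegative and $\sum_j\pi_{sj}=1$. Put $d_0=x_1$.

\medskip\noindent\emph{A thin direction.}
Let $k=m-n$ and $J=t-1-k$. Define $\theta^t_j=e^{-\eta(J-j)/2}$ for
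$1\le j\le J$, and $\theta^t_j=0$ for all other $j$. Put
\[
U_t=\frac Ln\sum_{j=1}^J\frac{h_j}{\theta^t_j},\qquad
M_t=\sum_{s=1}^{t-1}\Big(\theta^t_s+\sum_{j<s}\pi_{sj}\theta^t_j\Big),\qquad
V_t=\frac1n\Big(U_tM_t+\sum_{s<t}|d_s|\Big).
\]

\begin{lemma}\label{thin}
We have $\varphi_t\ge-C(U_t+V_t)/\sqrt n$.
\end{lemma}

\begin{proof}
Choose an $n$-dimensional subspace orthogonal to the at most $k$ vectors $y_j$
with $J<j<t$. Let $g$ be a standard Gaussian vector in it. We apply Lemma
\ref{slab} to projections onto this subspace.

First impose the conditions $|\ip g{y_j}|\le U_t\theta^t_j$ for
$j=1,\dots,J$, in that order. The weights increase with $j$, and
$z_j\in Y_{j-1}$. So the earlier conditions already give
$|\ip g{z_j}|\le U_t\theta^t_j$. Also $|y_j-z_j|\le Lh_j$. By Lemma \ref{slab},
condition $j$ keeps a fraction at least $\exp(-18Lh_j/(U_t\theta^t_j))$ of the
measure. The product of these fractions is at least $e^{-18n}$. On the resulting
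set, $|\ip g{y_j}|\le U_t\theta^t_j$ for every $j<t$.

Next impose $|\ip g{x_{s+1}}|\le V_t$ for $s=0,\dots,t-1$, in that order. Use
(\ref{incr}) and Lemma \ref{slab} with
\[
p=\frac{x_s'}{V_t},\qquad b''=\frac{d_s}{V_t},\qquad
\beta=\frac{U_t}{V_t}\Big(\theta^t_s+\sum_{j<s}\pi_{sj}\theta^t_j\Big).
\]
For $s=0$ take $p=b'=0$. By the definition of $V_t$, these conditions together
keep a further fraction at least $e^{-18n}$.

A ball of radius $e^{-37}\sqrt n$ has Gaussian measure at most $e^{-36.5n}$. Hence
some $g$ with $|g|\ge e^{-37}\sqrt n$ satisfies all the conditions. On
$K_t-Y_{t-1}$ it has $|\ip g\cdot|\le U_t+V_t$. Use $g/|g|$ or $-g/|g|$ in
(\ref{phi}).
\end{proof}

The numbers $M_t$ depend on the controller, which can make them large at some
times. They are nevertheless small on average. For every $t$, and every interval
$I$ of at most $m$ times,
\begin{equation}\label{amort}
M_t\le Cm,\qquad\sum_{t\in I}M_t\le Cmn .
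\end{equation}
Indeed, term $s$ of $M_t$ is at most $2\min\{1,e^{-\eta(t-1-k-s)/2}\}$, which
gives the first bound.

For the second, let $t_1=\min I$. For each fixed $j$ we have
$\sum_t\theta^t_j\le Cn$. So each index $s\ge t_1-1-k$ contributes at most $Cn$ to
the sum over $I$, and at most $2m+1$ such indices occur. An index
$s=t_1-1-k-i$ with $i\ge1$ contributes at most $Cne^{-\eta i/2}$. These add up to
at most $Cn^2$, and (\ref{amort}) follows.

\medskip\noindent\emph{Escape.}
Put $\varepsilon_t=(\varphi_t)_-/(Lh_t)$, so that
$h_{t+1}\ge L(1-\varepsilon_t)h_t$. We prove by induction on $t$ that
\begin{equation}\label{ind}
\varepsilon_t\le\eta/5,\qquad \sum_{s\in I}\varepsilon_s\le\tfrac12
\quad\text{for all intervals }I\subset[1,t]\text{ with }|I|\le m .
\end{equation}
Assume this for all times before $t$. Then $h_{s+1}\ge e^{3\eta/4}h_s$ for $s<t$.

Fix $s\le t$. Since $|d_j|\le h_{j+1}-h_j$ for $1\le j<s$, we have
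$\sum_{j<s}|d_j|\le h_s$. If $J=s-1-k\ge1$, the geometric growth gives
$U_s\le Ch_J$. The second part of (\ref{ind}) gives
$h_s\ge\frac12L^{k+1}h_J$, and $L^{k+1}\ge L^m/e$. Hence
\[
U_s\le\frac{Ch_s}{\kappa_1\sqrt{m\ell}} .
\]
This also holds if $J<1$, since then $U_s=0$. As $n\ell\ge m$, Lemma \ref{thin}
yields
\[
\varepsilon_s\le\frac C{\kappa_1m}\Big(1+\frac{M_s}n\Big)+Cn^{-3/2}
\qquad(s\le t).
\]
By (\ref{amort}),
\[
\varepsilon_t\le\frac{C\ell}{\kappa_1m}+Cn^{-3/2},\qquad
\sum_{s\in I}\varepsilon_s\le\frac C{\kappa_1}+Cmn^{-3/2}.
\]
These bounds imply (\ref{ind}) when $\kappa_1$ is a large enough absolute constant
and $m$ is large. So $h_t$ grows geometrically, and Theorem \ref{main}(b) is
proved. \qed

\section{The Logistic and H\'enon Maps}

The logistic map, clipped to $[0,1]$ as in \cite{Nathan}, is continuous and
bounded. So is the H\'enon map if its values are clipped to a rectangle. Such maps
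satisfy (\ref{lip}) with $L=0$, and at that slope the law $u=0$ confines. By
Proposition \ref{hold}, the holding rule then reaches any target to within $2W$ in
the limit, without knowing the parameters. This much needs only the idea of
\cite{XG}. The unclipped H\'enon map grows quadratically and is not covered.

Theorem \ref{main} is relevant when many such maps are coupled. Let
$f(x)=\Phi x+F(x)$, where $F$ applies a clipped logistic map at each of $m$ sites
and $\Phi$ is an unknown coupling matrix. Then (\ref{lip}) holds with $L$ equal to
the operator norm of $\Phi$, and uncontrolled orbits can escape when $L>1$. For
large $m$, the algorithm still targets every state of the lattice as long as
$L^m<\kappa_0\sqrt{m\log m}$.

\section{Conclusions}

An $L$-Lipschitz map expands volume by a factor of at most $L^m$. We have found,
up to a constant factor, the largest value of $L^m$ at which every point can be
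targeted without a model: it is $\sqrt{m\log m}$. The bounds of \cite{Liu} placed
it between constant multiples of $\sqrt m\,(\log m)^{-3}$ and
$\sqrt m\,(\log m)^{3/2}$. Compared with \cite{Nathan}, the convergence is global,
the effect of noise is bounded by proof, and the equations need not be known.

There are limitations. Our constants, and especially $m_0$, are very poor, so the
explicit bounds of \cite{Liu} remain the ones to use in moderate dimension. The
control acts on every coordinate and need not be small. It also cannot be switched
off unless $T$ is a fixed point, because without noise $x_t\to T$ forces
$u_t\to T-f(T)$. Whether $\Gamma_m^m/\sqrt{m\log m}$ has a limit remains open.

\end{document}
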